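\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\bj}{\mathbf j}
\newcommand{\by}{\mathbf y}
\newcommand{\bX}{\mathbf X}
\newcommand{\av}[1]{\langle #1\rangle}

\title{A short proof that almost all 5-regular graphs have a 3-flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tutte's 3-flow conjecture amounts to the assertion that the edges of any
4-edge-connected 5-regular graph can be directed so that all out-degrees lie
in $\{1,4\}$. Pra{\l}at and Wormald proved that a random 5-regular graph
asymptotically almost surely has such an orientation. Their argument rests on
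a computer-assisted maximisation of a function of five variables. We give a
short, self-contained proof that can be checked by hand. The second moment of
the number of orientations is written exactly as an integral, and the
maximisation is replaced by the inequality $\sqrt{1+x}\le 1+x/2$.
\end{abstract}

\section{Introduction}

A graph has a {\em nowhere-zero $3$-flow} if each of its edges can be given a
direction and a value from $\{1,2\}$ so that, at every vertex, the total value
entering equals the total value leaving. In 1972 Tutte conjectured that edge
connectivity 4 guarantees such a flow. The problem remains open.
Thomassen~\cite{Th} showed that edge connectivity 8 suffices, and Lov\'asz,
Thomassen, Wu and Zhang~\cite{LTWZ} lowered this to 6.

By a classical result (see~\cite{Se}), having a nowhere-zero 3-flow is the
same as having an orientation in which in-degree and out-degree agree modulo 3
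at each vertex. Moreover, the conjecture reduces to the 5-regular case
(see~\cite[Section~13.3]{JT}), so it can be put as follows.

\begin{conjecture}[Tutte]\label{conj}
If a $5$-regular graph is $4$-edge-connected, then it can be oriented with all
out-degrees in $\{1,4\}$.
\end{conjecture}

An event holds {\em asymptotically almost surely} (a.a.s.) if its probability
is $1-o(1)$ as $n\to\infty$; throughout, $n$ is even. The purpose of this note
is to give a simpler proof of the following theorem.

\begin{theorem}[Pra{\l}at and Wormald~\cite{PW}]\label{thm:main}
A uniformly random $5$-regular graph on $n$ vertices can a.a.s.\ be oriented
with all out-degrees in $\{1,4\}$. Equivalently, it a.a.s.\ has a nowhere-zero
$3$-flow.
\end{theorem}

This random graph is a.a.s.\ 5-edge-connected (see~\cite{Wo}), so the theorem
confirms Conjecture~\ref{conj} for almost all of the graphs to which it
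applies.

The analogous question for $(4p+1)$-regular graphs and out-degrees in
$\{p,3p+1\}$ comes from a conjecture of Jaeger. Alon and Pra{\l}at~\cite{AP}
answered it for large $p$ using eigenvalues. The small subgraph conditioning
method of Robinson and Wormald~\cite{RW}, used in~\cite{PW} for $p=1$, was
applied to $p=2$ by Delcourt, Huq and Pra{\l}at~\cite{DHP}, to $p=3,4$ by
Greenhill, Isaev and Lewis~\cite{GIL}, and to $p\le4$ by Li, Li and
Liu~\cite{LLL}. Recently Jafari~\cite{Jaf} treated every $p$, with the stronger
conclusion that the circular flow number is bounded away from $2+1/p$ from
below. For degree five he uses a separate recolouring argument, which builds
monochromatic trees of bounded size and proves that their component graph
expands.

We follow~\cite{PW} in counting orientations and conditioning on short cycles,
but use no result from that paper. The main difficulty in~\cite{PW,DHP,GIL} is
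the second moment, which is expressed as a sum over the possible overlaps of
two orientations. In~\cite{PW} this leads to a function of five variables
whose stationary points are found by computing resultants in Maple. An
analysis of the boundary, a $5\times5$ Hessian and a passage from the sum to an
integral then follow. We avoid all of these steps. Euler's beta integral
carries out the sum over overlaps exactly, and the resulting integrand is
maximised in one line and has a diagonal Hessian.

The identity behind this is a form of Wick's formula, which writes a sum over
pairings as a Gaussian integral. That device is familiar in the physics of
random graphs; see Bachas, de Calan and Petropoulos~\cite{BCP} and, for models
with arrows on the edges, Johnston and Plech\'a\v{c}~\cite{JP}. Our
contribution is its application to this second moment. The cycle count and the
conditioning argument that finish the proof are standard~\cite{RW,Jan}. They
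are short enough here to be given in full, so we do not need to quote the small
subgraph conditioning theorem.

\section{Proof of Theorem~\ref{thm:main}}

We use the pairing model of Bollob\'as~\cite{Bo}. Put $m=5n/2$. Take $n$
vertices, each consisting of five points, and split the $2m$ points into $m$
pairs uniformly at random. Regarding the pairs as edges gives a 5-regular
multigraph. It is simple with probability tending to $e^{-6}$, and conditional
on being simple it is uniformly distributed (see~\cite{Wo}). So it suffices to
find the required orientation a.a.s.\ in this multigraph.

A {\em pattern} at a vertex gives one sign, the {\em majority sign}, to four of
its points, and the opposite sign to the remaining {\em special} point. There
are ten patterns. A {\em signing} is a choice of pattern at every vertex, and
it {\em fits} a pairing if the two points of each pair have opposite signs. In
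that case, directing each pair from $+$ to $-$ makes every out-degree 1 or 4.
Let $Y$ count the signings that fit the random pairing. We must show that
$\Prob(Y=0)\to0$.

For even $r$, write $B_r=2^{-r}\binom{r}{r/2}\sim\sqrt{2/(\pi r)}$. The total
number of pairings is $N=(2m)!/(2^m m!)=2^m m!\,B_{5n}$. A signing has $m$
points of each sign precisely when $n/2$ vertices have each majority sign. Such
a {\em balanced} signing fits $m!$ pairings, and any other signing fits none.
Hence
\begin{equation}\label{first}
\E Y=\binom{n}{n/2}\frac{5^n\,m!}{N}=\frac{10^nB_n}{2^mB_{5n}}.
\end{equation}

For the second moment, consider an ordered pair of signings. Give each point
the weight $z$, $\bar z$, $w$ or $\bar w$ according as its two signs are
$(+,+)$, $(-,-)$, $(+,-)$ or $(-,+)$, and let
$z^a\bar z^{a'}w^b\bar w^{b'}$ be the product of all $2m$ weights. Both
signings fit a pairing exactly when it joins points of weight $z$ to points of
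weight $\bar z$, and points of weight $w$ to points of weight $\bar w$. There
are $a!\,b!$ such pairings if $a=a'$ and $b=b'$, and none otherwise. Now set
$$
z=\sqrt{\frac{1+x}{2}}\;e^{i\theta},\qquad
w=\sqrt{\frac{1-x}{2}}\;e^{i\psi},
$$
and let $\av{\cdot}$ denote the average over independent uniform $x\in[-1,1]$
and $\theta,\psi\in\R/2\pi\Z$. Averaging over the angles kills the monomial
unless $a=a'$ and $b=b'$. In that case $a+b=m$, and its average is the beta
integral
$$
\int_0^1u^a(1-u)^b\,du=\frac{a!\,b!}{(m+1)!}.
$$
So in every case the number of pairings that both signings fit is
$(m+1)!\,\av{z^a\bar z^{a'}w^b\bar w^{b'}}$. The sum of these monomials over
all pairs of signings factorises over the vertices, and therefore
\begin{equation}\label{exact}
N\,\E Y^2=(m+1)!\,\av{F^n},
\end{equation}
where $F$ is the sum, over the 100 ordered pairs of patterns at one vertex, of
the product of the five weights.

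Suppose that the majority signs are $(+,+)$. The two special points coincide in
5 ways, each contributing $z^4\bar z$, and differ in 20 ways, each contributing
$z^3w\bar w$. The total is $5z^3(|z|^2+4|w|^2)$. Reversing both patterns
conjugates the weights, and reversing only the second exchanges $z$ and $w$.
Thus
$$
F=10\big(|z|^2+4|w|^2\big)\operatorname{Re}z^3
 +10\big(|w|^2+4|z|^2\big)\operatorname{Re}w^3 .
$$
The angles $\alpha=3\theta$ and $\beta=3\psi$ are again independent and uniform
in $\R/2\pi\Z$. In terms of them, $F=100\cdot2^{-5/2}f$, where
$$
f=\frac{g(x)\cos\alpha+g(-x)\cos\beta}{2},\qquad
g(x)=(1+x)^{3/2}\Big(1-\frac{3x}{5}\Big).
$$
Now \eqref{first} and \eqref{exact} give
\begin{equation}\label{reduced}
\frac{\E Y^2}{(\E Y)^2}=\frac{(m+1)B_{5n}}{B_n^2}\,\av{f^n}
\sim\frac{\sqrt{10\pi}}{4}\,n^{3/2}\,\av{f^n}.
\end{equation}

We next locate the maximum of $|f|$. Since $\sqrt{1+x}\le1+x/2$, for
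$x\in[-1,1]$ we have
$$
0\le g(x)\le\Big(1+\frac x2\Big)(1+x)\Big(1-\frac{3x}5\Big)
=1+\frac{9}{10}x-\frac25x^2-\frac3{10}x^3,
$$
and so
$$
|f|\le\frac{g(x)+g(-x)}2\le1-\frac25x^2 .
$$
At $x=0$ we have $f=(\cos\alpha+\cos\beta)/2$. Hence $|f|<1$ except when
$\by=(x,\alpha,\beta)$ is $(0,0,0)$ or $(0,\pi,\pi)$. By compactness, the
region outside small fixed balls about these two points contributes an
exponentially small amount to $\av{f^n}$. The two balls contribute equally,
because adding $\pi$ to both angles negates $f$, and $n$ is even. Near the
origin, $g(x)=1+\frac9{10}x-\frac{21}{40}x^2+O(|x|^3)$, so
$$
f=1-\frac{21}{40}x^2-\frac14\alpha^2-\frac14\beta^2+O(\|\by\|^3).
$$
In particular $0<f\le e^{-\|\by\|^2/5}$ on a small enough ball, so we may
rescale $\by$ by $\sqrt n$ and apply dominated convergence. The whole domain
has volume $8\pi^2$, and we obtain
$$
n^{3/2}\av{f^n}\to\frac{2}{8\pi^2}\int_{\R^3}
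e^{-21x^2/40-\alpha^2/4-\beta^2/4}\,dx\,d\alpha\,d\beta
=\sqrt{\frac{40}{21\pi}} .
$$
Writing $L=Y/\E Y$, we conclude from \eqref{reduced} that
\begin{equation}\label{ratio}
\E L^2\to\frac5{\sqrt{21}}.
\end{equation}

It remains to show that short cycles account for the excess of this limit
over 1. Let $X_k$ be the number of $k$-cycles, with loops and pairs of parallel
edges as the cases $k=1,2$. Bollob\'as~\cite{Bo} showed that, for fixed $K$,
the variables $X_1,\dots,X_K$ converge jointly in distribution to independent
Poisson variables with means $\lambda_k=4^k/(2k)$. We need the corresponding
fact for the probability measure $\Q(A)=\E(L\one_A)$. A pairing with law $\Q$
is obtained by choosing a balanced signing uniformly, and then a uniform
bijection from its $m$ positive points to its $m$ negative points. Balanced
signings differ only by relabelling, so we may fix one.

A $k$-cycle with a chosen start and direction is described by a sequence of $k$
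distinct vertices, each with an entry point and a different exit point. Each
cycle has $2k$ descriptions. If the $i$th entry point has sign $s_i$, then the
$i$th exit point must have sign $-s_{i+1}$, with indices modulo $k$. The number
of choices for the $i$th vertex and its two points is therefore $4n$ if
$s_i=s_{i+1}$, and $4\cdot3\cdot n/2=6n$ if $s_i\ne s_{i+1}$. Only $O(n^{k-1})$
of the resulting sequences repeat a vertex, and for each of the others the $k$
required pairs are present with probability $(m-k)!/m!\sim(5n/2)^{-k}$.
Summing over $s_1,\dots,s_k$ gives
$$
\E_\Q X_k\to\mu_k:=\frac1{2k}\Big(\frac25\Big)^k
\operatorname{tr}\begin{pmatrix}4&6\\6&4\end{pmatrix}^{k}
=\lambda_k(1+\delta_k),\qquad \delta_k=\Big(-\frac15\Big)^k,
$$
as the matrix has eigenvalues $10$ and $-2$.

A joint factorial moment of $X_1,\dots,X_K$ is the expected number of lists of
distinct cycles with prescribed lengths, say $j_k$ of length $k$. The count
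just made, applied to each cycle in turn, shows that lists of vertex-disjoint
cycles contribute $\prod_k\mu_k^{j_k}+o(1)$. For any other list, the union of
the cycles has some bounded number $v$ of vertices and at least $v+1$ edges.
For each $v$ there are $O(n^v)$ such lists, each present with probability
$O(n^{-v-1})$, so they contribute $o(1)$. The joint factorial moments thus tend
to those of independent Poisson variables with means $\mu_k$, and this implies
joint convergence in distribution to those
variables~\cite[Theorem~6.10]{JLR}.

Put $\bX=(X_1,\dots,X_K)$. The two Poisson limits say that, for each vector
$\bj=(j_1,\dots,j_K)$ of non-negative integers,
\begin{equation}\label{poisson}
\Prob(\bX=\bj)\to q(\bj),\qquad
\E\big(L\one_{\{\bX=\bj\}}\big)\to q(\bj)\rho(\bj),
\end{equation}
where
$$
q(\bj)=\prod_{k\le K}\frac{e^{-\lambda_k}\lambda_k^{j_k}}{j_k!},\qquad
\rho(\bj)=\prod_{k\le K}(1+\delta_k)^{j_k}e^{-\lambda_k\delta_k}>0 .
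$$
Following Janson~\cite{Jan}, we compare $L$ with $\rho(\bX)$. Summing the
exponential series gives
$$
R_t:=\sum_{\bj}q(\bj)\rho(\bj)^t
=\exp\bigg(\sum_{k\le K}\lambda_k\big((1+\delta_k)^t-1-t\delta_k\big)\bigg).
$$
In particular,
\begin{equation}\label{match}
R_2=\exp\bigg(\sum_{k\le K}\frac1{2k}\Big(\frac4{25}\Big)^k\bigg)
\ \nearrow\ \Big(1-\frac4{25}\Big)^{-1/2}=\frac5{\sqrt{21}}
\qquad\text{as }K\to\infty.
\end{equation}
Also
$(1+\delta)^{-2}-1+2\delta=\delta^2(3+2\delta)/(1+\delta)^2\le5\delta^2$
for $\delta\ge-1/5$, so $R_{-2}\le R_2^5<2$ for every $K$.

Finally, let $S$ be a finite set of vectors $\bj$, and let $A$ be the event
$\bX\in S$. When $Y=0$ we have $|L-\rho(\bX)|/\rho(\bX)=1$. So the
Cauchy--Schwarz inequality gives
\begin{align*}
\Prob\big(\{Y=0\}\cap A\big)^2
&\le\E\big((L-\rho(\bX))^2\one_A\big)\;\E\big(\rho(\bX)^{-2}\one_A\big)\\
&\le\Big(\E L^2-2\E\big(L\rho(\bX)\one_A\big)
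   +\E\big(\rho(\bX)^2\one_A\big)\Big)\,\E\big(\rho(\bX)^{-2}\one_A\big).
\end{align*}
As $S$ is finite, \eqref{ratio} and \eqref{poisson} determine the limit of
every term on the right, and the limit of the last factor is at most
$R_{-2}<2$. Adding the probability that $A$ fails, we get
$$
\limsup_{n\to\infty}\Prob(Y=0)\le\sum_{\bj\notin S}q(\bj)
+\sqrt2\,\bigg(\frac5{\sqrt{21}}-\sum_{\bj\in S}q(\bj)\rho(\bj)^2\bigg)^{1/2}.
$$
As $S$ grows to include all vectors, the right side tends to
$\sqrt2\,(5/\sqrt{21}-R_2)^{1/2}$. By \eqref{match}, this tends to 0 as
$K\to\infty$. Hence $\Prob(Y=0)\to0$, which proves
Theorem~\ref{thm:main}.\hfill\rule{1ex}{1ex}

\begin{thebibliography}{99}

\bibitem{AP} N. Alon and P. Pra{\l}at, Modular orientations of random and
quasi-random regular graphs, {\em Combin. Probab. Comput.} {\bf 20} (2011),
321--329.

\bibitem{BCP} C. Bachas, C. de Calan and P. M. S. Petropoulos, Quenched random
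graphs, {\em J. Phys. A} {\bf 27} (1994), 6121.

\bibitem{Bo} B. Bollob\'as, A probabilistic proof of an asymptotic formula for
the number of labelled regular graphs, {\em European J. Combin.} {\bf 1}
(1980), 311--316.

\bibitem{DHP} M. Delcourt, R. Huq and P. Pra{\l}at, Almost all 9-regular graphs
have a modulo-5 orientation, {\em Electron. J. Combin.} {\bf 32} (2025), P2.22.

\bibitem{GIL} C. Greenhill, M. Isaev and C. Lewis, Jaeger-type orientations of
random regular graphs, arXiv:2604.22219 (2026).

\bibitem{Jaf} A. Jafari, Circular flows and bisections of random regular
graphs, arXiv:2611.03763 (2026).

\bibitem{Jan} S. Janson, Random regular graphs: asymptotic distributions and
contiguity, {\em Combin. Probab. Comput.} {\bf 4} (1995), 369--405.

\bibitem{JLR} S. Janson, T. {\L}uczak and A. Ruci\'nski, {\em Random Graphs},
Wiley, 2000.

\bibitem{JT} T. R. Jensen and B. Toft, {\em Graph Coloring Problems}, Wiley,
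1995.

\bibitem{JP} D. A. Johnston and P. Plech\'a\v{c}, Vertex models on Feynman
diagrams, arXiv:hep-lat/9709003 (1997).

\bibitem{LLL} Li, Li and Liu, Modulo $k$-orientations of random regular graphs,
{\em Discrete Appl. Math.}; result as reported in~\cite{Jaf}.

\bibitem{LTWZ} L. M. Lov\'asz, C. Thomassen, Y. Wu and C.-Q. Zhang,
Nowhere-zero 3-flows and modulo $k$-orientations, {\em J. Combin. Theory Ser.
B} {\bf 103} (2013), 587--598.

\bibitem{PW} P. Pra{\l}at and N. Wormald, Almost all 5-regular graphs have a
3-flow, {\em J. Graph Theory} {\bf 93} (2020), 147--156; arXiv:1503.03572.

\bibitem{RW} R. W. Robinson and N. C. Wormald, Almost all cubic graphs are
Hamiltonian, {\em Random Structures Algorithms} {\bf 3} (1992), 117--125.

\bibitem{Se} P. D. Seymour, Nowhere-zero flows, in {\em Handbook of
Combinatorics}, Elsevier, 1995, 289--299.

\bibitem{Th} C. Thomassen, The weak 3-flow conjecture and the weak circular
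flow conjecture, {\em J. Combin. Theory Ser. B} {\bf 102} (2012), 521--529.

\bibitem{Wo} N. C. Wormald, Models of random regular graphs, in {\em Surveys in
Combinatorics, 1999}, Cambridge University Press, 1999, 239--298.

\end{thebibliography}
\end{document}
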